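\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Endpoint estimates of quantum Schr\"odinger groups]{A short proof of the endpoint estimates of quantum Schr\"odinger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the endpoint BMO and $L_p$ estimates of Fan, Hong and Wang for Schr\"odinger groups on semifinite von Neumann algebras. Both estimates are deduced from one local $L_2$ bound for the heat semigroup at complex times. The BMO estimate follows by integrating this bound, and the $L_p$ estimate by a Cotlar-type expansion. The proof needs neither high-cancellation BMO spaces nor interpolation with BMO. It also shows that the $L_p$ estimate holds without the Markov and dilation hypotheses.
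\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The free Schr\"odinger evolution on $\mathbb R^n$ loses derivatives in $L_p$ when $p\neq2$. The exact loss was determined by Fefferman--Stein \cite{FS} and Miyachi \cite{Mi}: for $L=-\Delta$ and $1<p<\infty$,
\begin{equation}\label{classical}
\|e^{itL}(I+L)^{-s}\|_{L_p\to L_p}\le C(1+|t|)^{\sigma_p},\qquad s\ge\sigma_p:=n\Big|\frac12-\frac1p\Big|,
\end{equation}
and neither exponent can be lowered.

Suppose next that $L$ has Gaussian heat kernel bounds on a doubling metric space. Carron--Coulhon--Ouhabaz \cite{CCO} and Blunck \cite{Bl} proved $L_p$ boundedness for $s>\sigma_p$ by taking operator norms in the formula
\begin{equation}\label{gamma}
e^{itL}(I+L)^{-s}=\frac1{\Gamma(s)}\int_0^\infty a^se^{-a}\,e^{-(a-it)L}\,\frac{da}a .
\end{equation}
At $s=\sigma_p$ the resulting integral diverges logarithmically. Chen--Duong--Li--Yan reached this endpoint by two other routes. One uses Littlewood--Paley theory and a sharp maximal function, as in Rogers--Seeger \cite{RS}, and the other uses molecules in Hardy spaces; see \cite{CDLY1,CDLY2}.

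The noncommutative theorem is due to Fan--Hong--Wang \cite{FHW}, who work in a variant of the algebraic framework of Junge--Mei--Parcet--Xia \cite{JMPX}. Their proof passes from complex-time heat bounds to off-diagonal bounds for compactly supported multipliers. It then identifies a metric BMO space with a high-cancellation version, and estimates the latter norm by a joint decomposition in space and frequency. The $L_p$ bound comes from the BMO interpolation theorem of Junge--Mei \cite{JM}, which requires a Markov dilation.

The purpose of this article is to show that the elementary formula \eqref{gamma} does reach the endpoint, in the full generality of \cite{FHW}. One only has to measure $e^{-(a-it)L}f$ by its quadratic averages at a second scale $\lambda$, instead of its operator norm. This gains a power of $a/\lambda$, which removes the divergence.

\subsection{Main result}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. A \emph{bounded semigroup} $\mathcal S=(S_\lambda)_{\lambda\ge0}$ is a pointwise weak-$*$ continuous semigroup of normal completely positive maps on $\M$ such that $K:=\sup_\lambda\|S_\lambda\|<\infty$ and $\tau(S_\lambda(f)g)=\tau(fS_\lambda(g))$ for $f,g\in\M\cap L_1(\M)$. It acts on every $L_p(\M)$, $1\le p\le\infty$, with bound $K$. On $L_2(\M)$ we have $S_\lambda=e^{-\lambda L}$ with $L$ non-negative and self-adjoint. Put
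\[
N_\lambda(g):=\big\|S_\lambda|g|^2\big\|_\infty^{1/2}.
\]
The semigroup BMO seminorm of $g\in\M$ is then
\[
\|g\|_{BMO_{\mathcal S}}=\sup_{\lambda>0}\max\big\{N_\lambda((I-S_\lambda)g),\,N_\lambda((I-S_\lambda)g^*)\big\}.
\]
The hypotheses of \cite{FHW} involve a dimension $n>0$, an order $m\ge2$ and a dense algebra $\A$ of test elements. We state them in Section \ref{conditions}. Our argument has three steps.

\smallskip
\noindent{\bf Step 1:} Bound $N_\lambda(e^{-zL}f)$ for $\Re z>0$. This is the only place where the geometric hypotheses enter. The method, Phragm\'en--Lindel\"of followed by a sum over annuli, is the familiar one from \cite{Da,Bl,CDLY2,FHW}.

\smallskip
\noindent{\bf Step 2:} Insert this bound in \eqref{gamma} and split the integral at $a=\lambda$. This gives the BMO estimate.

\smallskip
\noindent{\bf Step 3:} Use $\|g\,S_\lambda y\|_2\lesssim N_\lambda(g)\|y\|_2$ to show that products of dyadic pieces of the solution at different scales are small in $L_{p/2}$. Expanding a power of their sum gives the $L_p$ estimate.

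\begin{theorem}\label{main}
Let $\mathcal S=(e^{-\lambda L})_{\lambda\ge0}$ be a bounded semigroup on $(\M,\tau)$ with a P-metric satisfying the conditions of Section \ref{conditions}. Then, for all $t\in\mathbb R$ and $f\in\A$,
\begin{equation}\label{BMO}
\big\|e^{itL}(I+L)^{-s}f\big\|_{BMO_{\mathcal S}}\le C(1+|t|)^{n/2}\|f\|_\infty,\qquad s\ge\frac n2 .
\end{equation}
Moreover, for all $1<p<\infty$, $t\in\mathbb R$ and $f\in L_p(\M)$,
\begin{equation}\label{Lp}
\big\|e^{itL}(I+L)^{-s}f\big\|_p\le C_p(1+|t|)^{\sigma_p}\|f\|_p,\qquad s\ge\sigma_p .
\end{equation}
The constants depend only on those in the hypotheses and, in \eqref{Lp}, on $p$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{FHW}, where \eqref{Lp} is proved under the additional assumption that $\mathcal S$ is Markovian and admits a Markov dilation. No result of \cite{FHW} is used below. The outside tools are the Phragm\'en--Lindel\"of principle and the standard inequalities listed in Section \ref{prelim}.
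\end{remark}

\subsection{Applications}
The theorem applies to any model that satisfies the hypotheses of \cite{FHW}, and there is no longer a dilation to construct. As an illustration, we remove the dilation hypothesis from the operator-valued $L_p$ estimate of \cite[Section 4.1]{FHW}, a step that is deferred there to later work.

\subsection{Notation and structure of the paper}
We write $\|\cdot\|_p$ for the norm of $L_p=L_p(\M)$, with $L_\infty=\M$, and set $\D=\M\cap L_2$. Constants implicit in $\lesssim$ have the same dependence as those in Theorem \ref{main}. Section \ref{two} states the hypotheses and carries out Step 1. Section \ref{three} carries out Steps 2 and 3. Section \ref{four} contains the application.

\section{P-metrics and complex-time estimates}\label{two}

\subsection{Standard inequalities}\label{prelim}
We use H\"older's inequality for all positive exponents, and the inequality $\|x+y\|_q^q\le\|x\|_q^q+\|y\|_q^q$ for $0<q\le1$; see \cite[Section 4]{FK}. We use the Riesz--Thorin theorem \cite[Section 2]{PX} in the following form. Let $T$ map $\D$ linearly into the measurable operators of a semifinite algebra, with $\|Tf\|_{u_0}\le A_0\|f\|_2$ and $\|Tf\|_{u_1}\le A_1\|f\|_\infty$, where $1\le u_0,u_1\le\infty$. Then for $2<p<\infty$,
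\[
\|Tf\|_u\le A_0^{2/p}A_1^{1-2/p}\|f\|_p,\qquad \frac1u=\frac{2/p}{u_0}+\frac{1-2/p}{u_1}.
\]

We regard $N_\lambda$ and $\|\cdot\|_p$ as functions from $L_2$ to $[0,\infty]$. Each is a supremum of continuous seminorms. For $\|\cdot\|_p$ this is duality, and for $N_\lambda$ the symmetry of $S_\lambda$ gives
\[
N_\lambda(g)=\sup\big\{\|g\,(S_\lambda h)^{1/2}\|_2:\ 0\le h\in\M,\ \tau(h)\le1\big\}.
\]
Hence both are lower semicontinuous on $L_2$ and obey Minkowski's inequality for $L_2$-valued integrals. This justifies all the limits and integrals in Section \ref{three}.

The Kadison--Schwarz inequality $|S_\lambda g|^2\le K S_\lambda|g|^2$ extends from $\D$ to $L_2$ by continuity, and yields
\begin{equation}\label{KS}
\|S_\lambda g\|_\infty\lesssim N_\lambda(g)\lesssim\|g\|_\infty .
\end{equation}
Applied to $y^*$, it also gives, for $g,y\in\D$,
\begin{equation}\label{product}
\|g\,S_\lambda y\|_2^2\le K\tau\big(|g|^2S_\lambda(yy^*)\big)=K\tau\big(S_\lambda(|g|^2)\,yy^*\big)\le KN_\lambda(g)^2\|y\|_2^2 .
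\end{equation}

\subsection{Algebraic, analytic, topological and operator conditions}\label{conditions}
We recall the setting of \cite[Sections 1.2 and 2.5]{FHW}, omitting what we do not need.

A \emph{P-metric} consists of normal unital completely positive maps $R_{j,r}$ on $\M$ and elements $\sigma_{j,\lambda}\in\M$ ($j\ge0$, $r,\lambda>0$). Writing $R_r=R_{0,r}$, one requires, for $g\in\M$,
\begin{gather*}
S_\lambda|g|^2\le\sum_j\sigma_{j,\lambda}^*R_{j,\lambda^{1/m}}(|g|^2)\sigma_{j,\lambda},\\
\big\|R_{j,r}|g|^2\big\|_\infty\lesssim\big\|R_r|g|^2\big\|_\infty,\qquad
\sup_\lambda\Big\|\sum_j|\sigma_{j,\lambda}|^2\Big\|_\infty<\infty .
\end{gather*}

The averages $R_r$ have the following form. The algebra $\M$ is unitally embedded in a von Neumann algebra $\mathcal N$. There are a normal operator-valued weight $E$ from $\mathcal N$ to $\M$, a second unital injective $*$-homomorphism $\rho:\M\to\mathcal N$, and increasing projections $(q_r)_{r>0}$ in the domain of $E$, such that
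\[
R_rg=w_rE\big(q_r\rho(g)q_r\big)w_r,\qquad w_r:=E(q_r)^{-1/2}\in\M .
\]
Recall that $E(w^*xw)=w^*E(x)w$ for $w\in\M$ and $x\ge0$. Let $L_\infty^c$ be the space of $x\in\mathcal N$ for which $\|x\|_c:=\|E(|x|^2)\|_\infty^{1/2}$ is finite, and put
\[
[x]_r:=\|xw_r\|_c .
\]
Thus $[x]_r^2$ is the least $c\geq0$ with $E(|x|^2)\le cE(q_r)$. In particular, $[x]_r$ is non-increasing in $r$. The three P-metric conditions together give
\begin{equation}\label{dominate}
N_\lambda(g)\lesssim\big\|R_r|g|^2\big\|_\infty^{1/2}=[\rho(g)q_r]_r,\qquad r=\lambda^{1/m}.
\end{equation}
The annuli are the projections $b_{1,\ell}=q_{2\ell}$ and $b_{k,\ell}=q_{2^k\ell}-q_{2^{k-1}\ell}$, $k\ge2$.

Let $C_b^\infty$ be the space of smooth functions on $[0,\infty)$ that are bounded together with all their derivatives. The test algebra $\A\subset\D$ is a $*$-subalgebra, dense in $L_2$ and invariant under $F(L)$ for $F\in C_b^\infty$. (Stability under adjoints is implicit in \cite{FHW}, where it is used for the row estimate.) There is a linear homomorphism $\pi$ from the operators $F(L)$ to the linear maps on $V=L_\infty^c+\rho(\A)$, with $\pi(F(L))\rho(f)=\rho(F(L)f)$ for $f\in\A$. Put $\beta=1/(m-1)\in(0,1]$. The following conditions are assumed for all $F\in C_b^\infty$, $a>0$ and $0<r\le\ell$.

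\begin{itemize}
\item[(ALi)] $E(b_{k,\ell}|x|^2b_{k,\ell})\le E(|x|^2)$ for $x\in\mathcal N$ and $k\ge1$.
\item[(ALii)] $\pi(F(L))(xw_r)=\pi(F(L))(x)\,w_r$ for $x\in L_\infty^c$.
\item[(AN)] $[\rho(f)q_\ell]_r\le C(\ell/r)^{n/2}\|f\|_\infty$ for $f\in\A$.
\item[(Ti)] If $F$ is the restriction of a Schwartz function, $x\in V$ and $h\in L_2$, then $y_\ell=\pi(F(L))(x-xq_\ell)\,q_rw_r$ satisfies $\tau(h^*E(|y_\ell|^2)h)\to0$ as $\ell\to\infty$.
\item[(Oi)] $\|\pi(F(L))x\|_c\le\|F\|_\infty\|x\|_c$ for $x\in L_\infty^c$.
\item[(Oii)] For $x\in\mathcal N$ and $k\ge2$,
\[
\big[\pi(e^{-aL})(xb_{k,\ell})\,q_r\big]_r\le C\exp\big(-c(2^k\ell)^{m\beta}a^{-\beta}\big)\,[xb_{k,\ell}]_{\max\{r,a^{1/m}\}} .
\]
\end{itemize}

The labels are those of \cite{FHW}, except for (AN). That condition follows from their strong doubling condition (ANi) with $r_1=r_2=\ell$ and $r_3=r$, because $\|R_\ell|f|^2\|_\infty\le\|f\|_\infty^2$. It also follows directly from the doubling inequality $E(q_\ell)\le C(\ell/r)^nE(q_r)$. The rest of (ANi), the case $k=1$ of (Oii), and their condition (Tii) are not needed.

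\subsection{The complex-time estimate}
We start with Davies' form of the Phragm\'en--Lindel\"of principle \cite[Lemma 9]{Da}, and include its proof.

\begin{lemma}\label{PL}
Let $0<\beta\le1$ and $\gamma>0$. Suppose that $\varphi$ is analytic on $\{\Re z>0\}$, that $|\varphi|\le A$, and that $|\varphi(a)|\le A\exp(-\gamma a^{-\beta})$ for $a>0$. Then
\[
|\varphi(z)|\le A\exp\big(-\beta\gamma|z|^{-\beta-1}\Re z\big).
\]
\end{lemma}

\begin{proof}
Fix $0<\omega<\pi/2$. For $\zeta=|\zeta|e^{i\theta}$ with $0\le\theta\le\omega$, the function $\varphi(1/\zeta)\exp(i\gamma e^{-i\beta\omega}\zeta^\beta)$ has modulus
\[
|\varphi(1/\zeta)|\exp\big(\gamma|\zeta|^\beta\sin(\beta(\omega-\theta))\big).
\]
This is at most $A$ on both edges of the sector, and at most $A\exp(\gamma|\zeta|^\beta)$ inside. By Phragm\'en--Lindel\"of it is at most $A$ throughout. Let $\omega\to\pi/2$ and use $\sin(\beta(\pi/2-\theta))\ge\beta\cos\theta$. For the other quadrant, consider $\overline{\varphi(\bar z)}$.
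\end{proof}

\begin{proposition}\label{key}
For $f\in\D$, $\lambda>0$ and $a=\Re z>0$,
\begin{equation}\label{keyest}
N_\lambda(e^{-zL}f)\lesssim\Big(1+\frac{|z|}a\Big(\frac a\lambda\Big)^{1/m}\Big)^{n/2}\|f\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
First let $f\in\A$. Put
\[
r=\lambda^{1/m},\qquad \ell=r+|z|a^{1/m-1},\qquad x_k=\rho(f)b_{k,\ell}\in L_\infty^c .
\]
The right side of \eqref{keyest} is $(\ell/r)^{n/2}\|f\|_\infty$. Since $x_k=\rho(f)q_{2^k\ell}b_{k,\ell}$, conditions (ALi) and (AN) give
\begin{equation}\label{annulus}
[x_k]_r\lesssim(2^k\ell/r)^{n/2}\|f\|_\infty .
\end{equation}
Since $q_r=b_{1,r/2}$, conditions (ALi), (ALii) and (Oi) give
\begin{equation}\label{energy}
\big[\pi(F(L))(x_k)\,q_r\big]_r\le\|F\|_\infty[x_k]_r,\qquad F\in C_b^\infty .
\end{equation}

Let $\Phi_k(\zeta)=\pi(e^{-\zeta L})(x_k)\,q_r$ for $\Re\zeta>0$. The map $\zeta\mapsto e^{-\zeta\,\cdot}$ is analytic for the supremum norm on $[0,\infty)$. So, by \eqref{energy}, $\Phi_k$ is analytic for the seminorm $[\,\cdot\,]_r$ and is bounded by $[x_k]_r$. For $k\ge2$ and real $\zeta$, condition (Oii) and the monotonicity of $[\,\cdot\,]_r$ give the bound $C\exp(-\gamma\zeta^{-\beta})[x_k]_r$, with $\gamma=c(2^k\ell)^{m\beta}$. Apply Lemma \ref{PL} to $\psi\circ\Phi_k$, for each linear functional $\psi$ dominated by $[\,\cdot\,]_r$. As $\beta+1=m\beta$, our choice of $\ell$ ensures that $\ell^{m\beta}|z|^{-\beta-1}a\ge1$. By Hahn--Banach we obtain
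\[
[\Phi_k(z)]_r\lesssim\exp(-c\beta2^k)\,[x_k]_r .
\]
This also holds for $k=1$, by \eqref{energy}.

Now $x_1+\dots+x_J=\rho(f)q_{2^J\ell}$. By (Ti), the series $\sum_k\Phi_k(z)w_r$ converges to $\rho(e^{-zL}f)q_rw_r$ in each of the seminorms $\tau(h^*E(|\cdot|^2)h)^{1/2}$, $\|h\|_2\le1$. Their supremum is $\|\cdot\|_c$. Hence \eqref{dominate} and \eqref{annulus} yield
\[
N_\lambda(e^{-zL}f)\lesssim\sum_{k\ge1}[\Phi_k(z)]_r\lesssim\sum_{k\ge1}e^{-c\beta2^k}(2^k\ell/r)^{n/2}\|f\|_\infty\lesssim(\ell/r)^{n/2}\|f\|_\infty .
\]

We pass to $f\in\D$ by Kaplansky's argument. We may assume that $f=f^*$ and $\|f\|_\infty\le1$. By lower semicontinuity, it suffices to approximate $f$ in $L_2$ by elements of $\A$ of operator norm at most $2$. Take $x=x^*\in\A$ close to $f$ in $L_2$, and let $\chi(u)=\max\{-1,\min\{u,1\}\}$. With $y=x-\chi(x)\in L_1$ we have $\tau(y(\chi(x)-f))=\tau(|y|)-\tau(yf)\ge0$, so $\|\chi(x)-f\|_2\le\|x-f\|_2$. Finally, choose a polynomial $P$ uniformly close to $\chi(u)/u$ on the spectrum of $x$. Then $xP(x)\in\A$ is close to $\chi(x)$ in both $L_2$ and $\M$.
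\end{proof}

\begin{coro}\label{cor}
For $f\in\D$ and $a=\Re z>0$,
\[
\|e^{-zL}f\|_\infty+a\|Le^{-zL}f\|_\infty\lesssim(|z|/a)^{n/2}\|f\|_\infty .
\]
\end{coro}

\begin{proof}
By \eqref{KS}, $\|e^{-zL}f\|_\infty\lesssim N_{a/2}(e^{-(z-a/2)L}f)$, so \eqref{keyest} bounds the first term. The second follows from the first by Cauchy's formula on the circle of centre $z$ and radius $a/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{three}

Formula \eqref{gamma} with $t=0$ shows that $\|(I+L)^{-\nu}f\|_p\le K\|f\|_p$ for all $\nu>0$ and $1\le p\le\infty$. The operator $(I+L)^{-\nu}$ also preserves $\A$. It therefore suffices to treat $s=n/2$ in \eqref{BMO} and $s=\sigma_p$ in \eqref{Lp}. Fix $t\in\mathbb R$ and write
\[
U_a=e^{-(a-it)L},\qquad\kappa=1+|t|,\qquad\delta=\frac n{2m}.
\]
We shall use $a+|t|\le\kappa(1+a)$. Since $S_\lambda$ preserves adjoints, $(F(L)f)^*=\overline F(L)f^*$. Thus taking adjoints merely replaces $t$ by $-t$.

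\subsection{$L_\infty\to BMO$ boundedness}
Let $f\in\A$ with $\|f\|_\infty\le1$, and let $\lambda>0$. For $a\le\lambda$, inequalities \eqref{KS} and \eqref{keyest} give
\[
N_\lambda\big((I-S_\lambda)U_af\big)\lesssim N_\lambda(U_af)\lesssim1+\Big(\frac{a+|t|}a\Big)^{n/2}\Big(\frac a\lambda\Big)^\delta .
\]
For $a>\lambda$, inequality \eqref{KS} and Corollary \ref{cor} give
\[
N_\lambda\big((I-S_\lambda)U_af\big)\lesssim\Big\|\int_a^{a+\lambda}LU_bf\,db\Big\|_\infty\lesssim\Big(\frac{a+|t|}a\Big)^{n/2}\frac\lambda a .
\]
Let $g=e^{itL}(I+L)^{-n/2}f\in\A$. Since $e^{-a}(a+|t|)^{n/2}\lesssim\kappa^{n/2}$, formula \eqref{gamma} yields
\[
N_\lambda\big((I-S_\lambda)g\big)\lesssim\int_0^\lambda a^{n/2}e^{-a}\frac{da}a+\kappa^{n/2}\int_0^\lambda\Big(\frac a\lambda\Big)^\delta\frac{da}a+\kappa^{n/2}\int_\lambda^\infty\frac\lambda a\,\frac{da}a\lesssim\kappa^{n/2}.
\]
The same bound holds for $g^*=e^{-itL}(I+L)^{-n/2}f^*$. This proves \eqref{BMO}.\qed

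\subsection{$L_p$ boundedness}
The case $p=2$ is the spectral theorem. By duality and density, we may assume that $2<p<\infty$ and $f\in\D$. Write $\sigma=\sigma_p=\frac n2(1-\frac2p)$. Interpolating Corollary \ref{cor} with $\|U_a\|_{L_2\to L_2}\le1$ gives
\begin{equation}\label{single}
\|U_ax\|_p\lesssim\Big(\frac{a+|t|}a\Big)^\sigma\|x\|_p,\qquad x\in\D .
\end{equation}
Multiplication by an element of a coarser scale improves this bound.

\begin{lemma}\label{bilinear}
Let $\eps=\frac{2\delta}p(1-\frac2p)>0$. For $0<a\le b$ and $x,y\in\D$,
\[
\|(U_ax)(S_by)\|_{p/2}\lesssim\Big(\frac{b+|t|}a\Big)^\sigma\Big(\frac ab\Big)^\eps\|x\|_p\|y\|_p .
\]
\end{lemma}

\begin{proof}
Put $A=(b+|t|)/a$, so that $1\le A(a/b)^{1/m}$. By \eqref{product}, \eqref{keyest} and Corollary \ref{cor},
\begin{align*}
\|(U_ax)(S_by)\|_2&\lesssim A^{n/2}(a/b)^\delta\|x\|_\infty\|y\|_2,\\
\|(U_ax)(S_by)\|_\infty&\lesssim A^{n/2}\|x\|_\infty\|y\|_\infty .
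\end{align*}
Riesz--Thorin in the variable $y$ gives
\[
\|(U_ax)(S_by)\|_p\lesssim A^{n/2}(a/b)^{2\delta/p}\|x\|_\infty\|y\|_p .
\]
H\"older's inequality gives $\|(U_ax)(S_by)\|_u\lesssim\|x\|_2\|y\|_p$, where $\frac1u=\frac12+\frac1p$. Riesz--Thorin in the variable $x$, between these last two bounds, proves the lemma.
\end{proof}

The next lemma is proved by Cotlar's method of expanding a power. For related inequalities in Schatten classes see Carbery \cite{Ca}. Similar expansions are used for refined Sobolev inequalities, for example in \cite{KV}.

\begin{lemma}\label{cotlar}
Let $2<p<\infty$ and $\eps>0$. Suppose that finitely many $g_k\in L_p$ and $\gamma_k\ge0$, indexed by integers, satisfy
\[
\max\big\{\|g_j^*g_k\|_{p/2},\,\|g_jg_k^*\|_{p/2}\big\}\le2^{-\eps|j-k|}\gamma_j\gamma_k .
\]
Then $\|\sum_kg_k\|_p^p\le C(p,\eps)\sum_k\gamma_k^p$.
\end{lemma}

\begin{proof}
Let $G=\sum_kg_k$, $N=\lceil p/2\rceil$ and $q=p/(2N)\le1$. Then
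\[
\|G\|_p^p=\|(G^*G)^N\|_q^q\le\sum_{k_1,\dots,k_{2N}}\big\|g_{k_1}^*g_{k_2}\cdots g_{k_{2N-1}}^*g_{k_{2N}}\big\|_q^q .
\]
Given a tuple, let $d=\max_i|k_i-k_{i+1}|$. Apply H\"older's inequality, placing one adjacent pair that attains $d$ in $L_{p/2}$ and every other factor in $L_p$. The case $j=k$ of the hypothesis says that $\|g_k\|_p\le\gamma_k$. So the term is at most
\[
2^{-\eps qd}\prod_{i=1}^{2N}\gamma_{k_i}^q\le2^{-\eps qd}\sum_{i=1}^{2N}\gamma_{k_i}^p .
\]
Once $d$, $i$ and $k_i$ are fixed, there are at most $(2d+1)^{2N-1}$ tuples. The lemma follows with $C(p,\eps)=2N\sum_{d\ge0}(2d+1)^{2N-1}2^{-\eps qd}$.
\end{proof}

\begin{proof}[Proof of \eqref{Lp}]
For $a>0$ put
\[
f_a=\big(e^{-a(I+L)}-e^{-2a(I+L)}\big)f,\qquad g_a=a^\sigma e^{-2a}U_aS_af_a .
\]
Applying \eqref{gamma} twice, after rescaling $a$, we find
\begin{equation}\label{decomp}
\Gamma(\sigma)(3^{-\sigma}-4^{-\sigma})\,e^{itL}(I+L)^{-\sigma}f=\int_0^\infty g_a\frac{da}a=\int_1^2\sum_{k\in\mathbb Z}g_{2^ku}\,\frac{du}u ,
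\end{equation}
with absolute convergence in $L_2$.

Fix $u\in[1,2]$. For $v\ge1$, the numbers $e^{-2^kuv}-e^{-2^{k+1}uv}$, $k\in\mathbb Z$, are non-negative and sum to $1$. The spectral theorem therefore gives $\sum_k\|f_{2^ku}\|_2^2\le\|f\|_2^2$. Also $\sup_k\|f_{2^ku}\|_\infty\le2K\|f\|_\infty$. By Riesz--Thorin, with target algebra $\ell_\infty\bar\otimes\M$,
\begin{equation}\label{pieces}
\sum_k\|f_{2^ku}\|_p^p\lesssim\|f\|_p^p .
\end{equation}

Next let $a\le b$. We have $g_ag_b^*=(U_ax)(S_by)$, where
\[
x=a^\sigma e^{-2a}S_af_a\in\D,\qquad y=b^\sigma e^{-2b}(U_bf_b)^*\in\D .
\]
Here $\|x\|_p\lesssim a^\sigma\|f_a\|_p$, and $\|y\|_p\lesssim e^{-2b}(b+|t|)^\sigma\|f_b\|_p$ by \eqref{single}. The product $g_a^*g_b$ has the same form, with $x,y,t$ replaced by $x^*,y^*,-t$. Lemma \ref{bilinear} gives
\begin{align*}
\|g_ag_b^*\|_{p/2}+\|g_a^*g_b\|_{p/2}
&\lesssim e^{-2b}(b+|t|)^{2\sigma}(a/b)^\eps\|f_a\|_p\|f_b\|_p\\
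&\lesssim\kappa^{2\sigma}(a/b)^\eps\|f_a\|_p\|f_b\|_p .
\end{align*}
The left side is symmetric in $a$ and $b$, as one sees by taking adjoints. So Lemma \ref{cotlar} applies to every finite subfamily of $(g_{2^ku})_k$, with $\gamma_k=C\kappa^\sigma\|f_{2^ku}\|_p$. Together with \eqref{pieces} and lower semicontinuity, it gives
\[
\Big\|\sum_{k\in\mathbb Z}g_{2^ku}\Big\|_p\lesssim\kappa^\sigma\|f\|_p ,
\]
uniformly in $u$. Inserting this in \eqref{decomp} proves \eqref{Lp}, and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Applications}\label{four}

The proof of \eqref{Lp} uses only \eqref{keyest} and the fact that $\mathcal S$ is a bounded semigroup. In concrete models one can verify \eqref{keyest} directly. We do so in the operator-valued setting.

Let $(X,d,\mu)$ be a metric measure space whose balls have finite positive measure and satisfy $\mu(B(x,\ell))\le C(\ell/r)^n\mu(B(x,r))$ for $r\le\ell$. Let $L$ be a non-negative self-adjoint operator on $L_2(X)$ whose heat kernel satisfies
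\[
0\le p_a(x,y)\le\frac C{\mu(B(x,a^{1/m}))}\exp\big(-c\,d(x,y)^{m\beta}a^{-\beta}\big),\qquad \beta=\frac1{m-1},\quad m\ge2 .
\]

\begin{theorem}
For every semifinite von Neumann algebra $\M_0$, estimate \eqref{Lp} holds for $L\otimes\mathrm{id}$ on $\M=L_\infty(X)\bar\otimes\M_0$, with a constant independent of $\M_0$.
\end{theorem}

\begin{proof}
The maps $e^{-aL}\otimes\mathrm{id}$ form a bounded semigroup, so it remains to check \eqref{keyest}. Take $r$ and $\ell$ as in the proof of Proposition \ref{key}. Let $B=B(x_0,r)$, $A_1=B(x_0,2\ell)$, and $A_k=B(x_0,2^k\ell)\setminus B(x_0,2^{k-1}\ell)$ for $k\ge2$.

For $k\ge2$ we have $d(B,A_k)\ge2^{k-2}\ell$. Schur's test then gives
\[
\|\mathbf 1_Be^{-\zeta L}\mathbf 1_{A_k}\|_{2\to2}\lesssim\exp\big(-c'(2^k\ell)^{m\beta}\zeta^{-\beta}\big),\qquad\zeta>0 .
\]
Lemma \ref{PL} yields $\|\mathbf 1_Be^{-zL}\mathbf 1_{A_k}\|_{2\to2}\lesssim\exp(-c'\beta2^k)$, which is trivially true for $k=1$ as well. These bounds persist for Hilbert space valued functions.

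Let $f\in\D$ with $\|f\|_\infty\le1$, and let $\xi\in\M_0$ be a unit vector of $L_2(\M_0)$. Apply the bounds to $y\mapsto f(y)\xi$, whose values have norm at most $1$, and sum over $k$. For $h(y)=\|(e^{-zL}f)(y)\xi\|_2^2$ we get
\[
\frac1{\mu(B)}\int_Bh\,d\mu\lesssim(\ell/r)^n .
\]
Cover $X$ by balls of radius $r=\lambda^{1/m}$ with bounded overlap. The Gaussian bound and doubling then give $\int p_\lambda(x,y)h(y)\,d\mu(y)\lesssim(\ell/r)^n$ for almost every $x$. Taking the supremum over $\xi$ proves \eqref{keyest}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} S. Blunck, Generalized Gaussian estimates and Riesz means of Schr\"odinger groups, \emph{J. Aust. Math. Soc.} 82 (2007), 149--162.

\bibitem{Ca} A. Carbery, Almost-orthogonality in the Schatten--von Neumann classes, \emph{J. Operator Theory} 62 (2009), 151--158.

\bibitem{CCO} G. Carron, T. Coulhon and E. M. Ouhabaz, Gaussian estimates and $L^p$-boundedness of Riesz means, \emph{J. Evol. Equ.} 2 (2002), 299--317.

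\bibitem{CDLY1} P. Chen, X. T. Duong, J. Li and L. Yan, Sharp endpoint $L^p$ estimates for Schr\"odinger groups, \emph{Math. Ann.} 378 (2020), 667--702.

\bibitem{CDLY2} P. Chen, X. T. Duong, J. Li and L. Yan, Sharp endpoint estimates for Schr\"odinger groups on Hardy spaces, arXiv:1902.08875.

\bibitem{Da} E. B. Davies, Uniformly elliptic operators with measurable coefficients, \emph{J. Funct. Anal.} 132 (1995), 141--169.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{FHW} Z. Fan, G. Hong and L. Wang, Sharp endpoint $L_p$ estimates of quantum Schr\"odinger groups, arXiv:2302.00435.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, \emph{Acta Math.} 129 (1972), 137--193.

\bibitem{JM} M. Junge and T. Mei, BMO spaces associated with semigroups of operators, \emph{Math. Ann.} 352 (2012), 691--743.

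\bibitem{JMPX} M. Junge, T. Mei, J. Parcet and R. Xia, Algebraic Calder\'on--Zygmund theory, \emph{Adv. Math.} 376 (2021), 107443.

\bibitem{KV} R. Killip and M. Vi\c{s}an, Nonlinear Schr\"odinger equations at critical regularity, in \emph{Evolution equations}, Clay Math. Proc. 17, Amer. Math. Soc., 2013, 325--437.

\bibitem{Mi} A. Miyachi, On some singular Fourier multipliers, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981), 267--315.

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces, in \emph{Handbook of the geometry of Banach spaces}, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{RS} K. M. Rogers and A. Seeger, Endpoint maximal and smoothing estimates for Schr\"odinger equations, \emph{J. Reine Angew. Math.} 640 (2010), 47--66.

\end{thebibliography}

\end{document}
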